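\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Setup}{\mathsf{Setup}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fail}{\mathsf{Fail}}
\newcommand{\old}{\mathsf{Old}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Exact Black-Box Complexity of\\ Threshold Pseudorandom Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

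\begin{document}
\maketitle

\begin{abstract}
A \emph{distributed pseudorandom function} (DPRF) splits a key among $n$ servers so that any $t+1$ of them can evaluate the function, while any $t$ of them cannot predict it. The standard construction from symmetric cryptography \emph{(Micali and Sidney, CRYPTO 1995; Naor, Pinkas and Reingold, EUROCRYPT 1999)} replicates keys, and makes $\binom nt$ calls to the underlying primitive per evaluation. Earlier lower bounds apply to schemes that are themselves built from replicated keys.

We prove that key replication is exactly optimal among all black-box constructions. For every fixed access structure, the least number of random-oracle calls per evaluation of a secure DPRF equals the number of maximal unqualified sets. This holds even if the servers interact and have an ideal secure-computation functionality for everything except the calls. When $n$ grows with the security parameter, we prove the same bound for two broad classes of schemes, which include all schemes whose calls contain the input and all non-interactive schemes with an oracle-free combiner. For these classes, no polynomial-cost scheme tolerates a constant fraction of corruptions once $n$ is superlogarithmic, even with a linear gap between the two thresholds. For growing $n$ outside these classes, we obtain only a weaker bound.
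\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{distributed pseudorandom function} (DPRF), also called a threshold PRF, is a pseudorandom function whose key is held jointly by several servers~\cite{MS95,NPR99}. DPRFs are used for distributed key distribution~\cite{NPR99} and threshold symmetric encryption~\cite{AMMR18}. They also arise from pseudorandom secret sharing~\cite{CDI05}.

In more detail, a setup algorithm gives a key to each of $n$ servers. To evaluate the function on an input $x$, a client runs a protocol with a \emph{qualified} set of servers, for instance any $t+1$ of them. An \emph{unqualified} coalition that colludes with the client should be unable to predict the function on a new input, however many evaluations it has seen.

DPRFs whose cost is polynomial in $n$ can be obtained from algebraic assumptions, through key-homomorphic PRFs~\cite{NPR99,BLMR13}. They can also be obtained by evaluating the \emph{circuit} of a PRF inside a secure computation~\cite{BGW88,GRRSS16}. If one wants only to \emph{call} a symmetric primitive, the standard solution is based on CNF secret sharing~\cite{ISN89}. There is one PRF key for each maximal unqualified set, held by all servers outside that set, and the outputs under all the keys are added.

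\begin{theorem}[\cite{MS95,NPR99} (informal, see Theorem~\ref{thm:upper})]\label{thm:upperinf}
An access structure with $m$ maximal unqualified sets has a DPRF that makes $m$ calls to a PRF per evaluation. In particular, $\binom nt$ calls suffice for the $(t+1)$-out-of-$n$ structure.
\end{theorem}

The factor $\binom nt$ confines this construction to small committees. It is known to be necessary for schemes that hand out copies of independent seeds and combine the resulting values locally~\cite{CDI05,BBGHIN21}. A general black-box scheme has much more freedom. Its keys may be arbitrarily correlated. It may assemble the argument of a call inside a secure computation, feed one answer into the next call, and choose who makes each call in secret. This raises two questions.
\begin{itemize}
\item[(1)] Does this freedom ever save a call? For example, is there a $3$-out-of-$5$ DPRF that makes fewer than $10$ calls?
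\item[(2)] As $n$ grows, can the number of calls be polynomial, perhaps if many more than $t+1$ servers are required to be online?
\end{itemize}

\subsection{Main Results}\label{sec:results}

We model the primitive as a random oracle. Adversaries may compute without bound, but make a bounded number of queries. A fully black-box construction from a one-way function, PRF or hash function must be secure in this model~\cite{IR89,RTV04}. Our only requirement on an evaluation protocol is that each oracle call is issued by an online server or by the client, who then sees that call.

\paragraph{(1) The exact number of calls.}
We answer Question (1) completely.

\begin{theorem}[Key replication is optimal. (Informal, see Corollary~\ref{cor:fixed})]\label{thm:fixedinf}
Fix any access structure, and let $m$ be its number of maximal unqualified sets. For all large values of the security parameter, every secure DPRF for this structure has an evaluation that makes at least $m$ oracle calls.
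\end{theorem}

Theorem~\ref{thm:fixedinf} matches Theorem~\ref{thm:upperinf} with no loss. It places no restriction on the keys, the number of rounds, or the adaptivity of the calls, and it allows negligible correctness error. The attack is static and semi-honest, and it evaluates the function only on random inputs.

\paragraph{(2) Many servers.}
For Question (2) we consider two classes of schemes (Definition~\ref{def:classes}). A scheme is \emph{separated} if each fixed oracle point not queried during setup is queried with negligible probability on a random input. This holds, for example, when every call contains $x$. Such a scheme may be interactive in any way. A scheme is \emph{local} if the client makes no calls and each server's calls do not depend on the messages it receives. The replicated scheme is in both classes, and non-interactive pseudorandom secret sharing gives local schemes.

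\begin{theorem}[Many servers. (Informal, see Corollaries~\ref{cor:growing} and~\ref{cor:gap})]\label{thm:growinginf}
Let the access structure vary with the security parameter $\lambda$, and consider a secure DPRF that is separated or local. For every qualified set, an evaluation makes at least $m-o(1)$ calls in expectation.

Moreover, if $n=\omega(\log\lambda)$, then no such scheme with polynomially many calls tolerates $1\%$ corrupted servers, even if evaluation requires $99\%$ of the servers.
\end{theorem}

We do not resolve Question (2) for schemes outside both classes. For those, assuming subexponential security, we prove a lower bound of $\min\{m/2,\lambda^{\Omega(1)}\}$ calls (Corollary~\ref{cor:general}). This does not exclude every polynomial in $n$ and $\lambda$.

\subsection{Technical Overview}\label{sec:tech}

\paragraph{Labeling the queries.}
Let $T_1,\dots,T_m$ be the maximal unqualified sets. The union of any two is qualified, so we can evaluate the function on the same input with each set $T_a\cup T_b$. Label an oracle point by the coalitions that see it in these runs. A point that appears in every run can lack at most one label, because somebody in $T_a\cup T_b$, or the client, must query it. So if the protocol makes fewer than $m$ calls, some coalition misses, on average, less than one such point.

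A point that some run does without cannot change the output by itself. Many such points could still matter jointly. We control this with the inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS05}. It shows that somebody who knew all the keys could predict the output by querying only points that the coalition has a noticeable chance of seeing.

\paragraph{Learning without the keys.}
The adversary does not know the keys, so it keeps a weight on every possible outcome of the setup. On a new input, each of these hypotheses requests the points it needs, and the adversary queries the popular requests. A hypothesis that receives everything it needs makes a guess. Any other hypothesis is left with an unpopular request, and we reward it heavily if that point then appears in the coalition's view. The true hypothesis earns a good reward in either case. Unpopular requests add little to the total weight, so the adversary's predictions must become good.

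\paragraph{Points shared between inputs.}
This argument needs the hidden part of the oracle to be fresh in each evaluation. That fails if honest servers reuse points across inputs. We therefore add the answers at frequently used points to the hypothesis. A longer hypothesis takes more evaluations to learn, during which rarer points begin to repeat, so we iterate. An evaluation makes few calls, and hence some step of the iteration adds almost none of them. We attack at that step. For separated schemes no iteration is needed.

\subsection{Related Work}\label{sec:related}

The closest earlier lower bounds concern replicated seeds. Gilboa and Ishai~\cite{GI99} used replication to compress linear correlations, and Cramer, Damg\aa rd and Ishai~\cite{CDI05} applied it to Shamir sharings and bounded the number of seeds that this method needs. Benhamouda et al.~\cite{BBGHIN21} related the packed case to covering designs, and Ishai, Krawczyk and Rabin~\cite{IKR26} recently extended the method to further correlations. Our Lemma~\ref{lem:count} is a version of the covering argument behind the lower bounds in this line, with oracle queries in place of seeds. The main work is to show that it governs schemes of arbitrary form.

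A second line of work shows that certain oracle functionalities cannot be computed jointly in a black-box way. It includes results for general protocol transformations~\cite{IKPSY16}, for proofs~\cite{DKR24}, and for hash-based signatures~\cite{KKV26}. The closest of these is due to Barnum et al.~\cite{BHHJKR25}, who rule out two-party chosen-key \emph{oblivious} evaluation of random-oracle PRFs. In our setting the input is public and black-box schemes exist, so the question is their cost.

Querying the points that are likely under one's current knowledge is a standard form of attack~\cite{IR89,BM09}, as is collecting points from sample executions~\cite{CKP15}. Aaronson and Ambainis~\cite{AA14} approximate a function by repeatedly querying an influential variable. We also use the multiplicative weights method~\cite{LW94}. Fixing frequently used oracle points is similar in spirit to presampling~\cite{Unr07}.

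\subsection{Open Questions and Future Directions}\label{sec:next}
\begin{itemize}
\item Does Theorem~\ref{thm:growinginf} hold for all schemes? The remaining schemes are not local and reuse oracle points at many different frequencies, as a tree construction~\cite{GGM86} does with prefixes of its input.
\item Do one-way functions give a \emph{non-interactive} DPRF of polynomial cost by a non-black-box construction? Our results do not address this.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:prelim} defines the model. Section~\ref{sec:labels} proves the two lemmas about the queries a coalition sees. Section~\ref{sec:attack} states and proves the attack (Theorem~\ref{thm:main}), and Section~\ref{sec:cors} derives the lower bounds from it. Appendix~\ref{app:upper} recalls the replicated scheme.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$. The oracle is a uniformly random function $H:\cD\to\{0,1\}^w$ on a finite ordered set $\cD$ of \emph{points}. A \emph{partial assignment} $\pi$ is a function from a subset $\dom\pi\subseteq\cD$ to $\{0,1\}^w$. We write $\Pr_\pi$ and $\E_\pi$ when $H$ is uniform among the extensions of $\pi$. If an algorithm has queried $H$ adaptively, then, given its coins and the answers so far, $H$ is still uniform on the points it has not queried. We use this fact throughout.

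\subsection{Access Structures}

An \emph{access structure} is a nonempty family $\Gamma$ of nonempty subsets of $[n]$ that is closed under supersets. Its members are \emph{qualified}. Unless we say otherwise, every unqualified set is \emph{corruptible}. We write $m(\Gamma)$ for the number of maximal unqualified sets.

\begin{definition}[Covering family]
For $k\ge2$, corruptible sets $T_1,\dots,T_m$ form a \emph{$k$-covering family} if $\bigcup_{a\in B}T_a$ is qualified for every $B\subseteq[m]$ of size $k$.
\end{definition}

\begin{observation}\label{obs:cover}
Any collection of distinct maximal unqualified sets is $2$-covering, since the union of two of them strictly contains each.
\end{observation}

\subsection{Distributed Pseudorandom Functions}

\begin{definition}[DPRF]\label{def:dprf}
A DPRF for $\Gamma$ with finite input set $X$ consists of the following.
\begin{itemize}
\item A randomized algorithm $\Setup^H$ that outputs public parameters and one key per server. Its \emph{view} $\kappa$ consists of its coins and the oracle answers it receives, and has at most $\sigma$ bits, where $\sigma\geq1$ is an integer. We write $\beta_\kappa$ for the partial assignment formed by its queries.
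\item A deterministic algorithm $F^H(\kappa,x)$, with output in $\{0,1\}$.
\item For each $S\in\Gamma$, a protocol $\Pi_S$ among a client and the servers in $S$. Everybody has $x$, $S$, the public parameters and fresh coins, and each server has its key. No other state is kept between evaluations. The participants may interact and may use any ideal functionality that does not query $H$. Each query to $H$ is made by the client or by a server in $S$. The client outputs a bit.
\end{itemize}
The scheme has \emph{query bound} $Q\ge1$ if $F$ makes at most $Q$ queries, and so do all the participants together in any run of any $\Pi_S$. It has \emph{error} $\delta$ if, for each $S\in\Gamma$ and a uniform $x$, the client's output differs from $F^H(\kappa,x)$ with probability at most $\delta$. We write $c(S)\le Q$ for the expected number of distinct points queried by $\Pi_S$ on a uniform input.
\end{definition}

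We fix a schedule for each protocol, so that the queries in a run are made one at a time. A scheme with longer outputs is covered by keeping one output bit.

\begin{definition}[Security]\label{def:security}
An adversary chooses a corruptible set $T$ before setup and receives the public parameters and the keys of $T$. It may query $H$. It may also have any $\Pi_S$ run honestly on any input, and it then sees the views of the client and of $S\cap T$. It \emph{wins} if it outputs a pair $(x,F^H(\kappa,x))$ such that no protocol was run on $x$. Its \emph{cost} is the number of its oracle queries plus the number of runs. Its computation is unbounded.

A family of schemes indexed by $\lambda$ is \emph{efficient} if $Q,\sigma,w$ are polynomially bounded and $\delta$ and $1/|X|$ are negligible. It is \emph{secure} if every family of adversaries of polynomial cost wins with probability at most $1/2+\mathrm{negl}(\lambda)$.
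\end{definition}

\begin{remark}[Only the protocols' queries matter]\label{rem:F}
The query bound on $F$ loses no generality. By averaging, we can fix the coins of $\Pi_{[n]}$ to get a deterministic $Q$-query algorithm $F'$ that disagrees with $F$ with probability at most $\delta$ on a uniform input. The protocols compute $F'$ with error $2\delta$. Our adversaries make their prediction on a uniform input, so an attack on $F'$ is an attack on $F$ with a loss of $\delta$.
\end{remark}

\begin{definition}[Separated and local schemes]\label{def:classes}
A scheme is \emph{$\theta$-separated} if, for every $\kappa$ and every $q\notin\dom\beta_\kappa$, each of $F$ and the $\Pi_S$ queries $q$ with probability at most $\theta$. The probability is over a uniform input, the coins, and $H$ conditioned on $\kappa$. A family is \emph{separated} if $\theta$ is negligible.

A scheme is \emph{local} if the client makes no queries, and the queries of each server are those of a deterministic oracle algorithm run on its key, the public parameters, $x$ and $S$.
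\end{definition}

If every query contains $x$, the scheme is $(1/|X|)$-separated. Calls that do not depend on the input, such as those of a key schedule, can be added to $\Setup$ and then do not affect $\theta$.

\subsection{The OSSS Inequality}

We use the following inequality, in its form for general product spaces.

\begin{theorem}[\cite{OSSS05}]\label{thm:osss}
Let $Z$ and $Z'$ be independent samples from a finite product distribution, and let $Z^{(q)}$ be $Z$ with coordinate $q$ resampled. Let $f$ be computed by a decision tree that reads coordinate $q$ of $Z$ with probability $p_q$. Then
\[
\Pr[f(Z)\ne f(Z')]\le\sum_q p_q\Pr[f(Z)\ne f(Z^{(q)})].
\]
\end{theorem}

\section{The Queries That a Coalition Sees}\label{sec:labels}

In this section and the next, fix a scheme with parameters $Q,\sigma,w,\delta$, a $k$-covering family $T_1,\dots,T_m$, and a qualified set $S_0$. Put
\[
r=\binom mk+1,\qquad R=(r+1)Q.
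\]

\begin{definition}[Trial]
A \emph{trial} on input $x$ computes $F^H(\kappa,x)$ and performs $r$ runs on $x$ with independent coins. One run is of $\Pi_{S_0}$. For each $B\subseteq[m]$ of size $k$, there is one run with the server set $\bigcup_{a\in B}T_a$. Let $\fail$ be the event that the output of some run differs from $F^H(\kappa,x)$. For $a\in[m]$, define two sets of points.
\begin{itemize}
\item $V_a$ contains $q$ if, in some run, the \emph{first} query to $q$ is made by the client or by a server in $T_a$.
\item $I_a$ contains $q$ if every run queries $q$ and $q\notin V_a$.
\end{itemize}
\end{definition}

A trial queries at most $R$ points, and $|I_a|\le Q$. On a uniform input, $\Pr[\fail]\le r\delta$. We first show that some coalition misses few of the points common to all the runs.

\begin{lemma}\label{lem:count}
There is an $a\in[m]$ such that a trial on a uniform input has
\[
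\E|I_a|\le (k-1)\,c(S_0)/m.
\]
\end{lemma}
\begin{proof}
Suppose that $q\in I_a$ for all $a$ in a set $B$ of size $k$. The run for $B$ queries $q$. The first such query is made by the client or by a member of some $T_a$ with $a\in B$. Then $q\in V_a$, a contradiction.

So each point lies in at most $k-1$ of the sets $I_a$. All of these sets consist of points queried by the run of $\Pi_{S_0}$. Hence $\sum_a\E|I_a|\le(k-1)c(S_0)$.
\end{proof}

Next we show that, once every point likely to be in $V_a$ is known, the remaining uncertainty in $F$ is accounted for by $I_a$.

\begin{lemma}\label{lem:predict}
Fix $\kappa$, $x$, $a$, and a partial assignment $\pi$ that extends $\beta_\kappa$. Suppose that $\Pr_\pi[q\in V_a]\le\gamma$ for every $q\notin\dom\pi$. Let $\hat y$ be a most likely value of $F^H(\kappa,x)$ under $\pi$. Then
\[
\Pr_\pi[F^H(\kappa,x)\ne\hat y]\le\tfrac12Q\gamma+\tfrac12\E_\pi|I_a|+2Q\Pr_\pi[\fail].
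\]
\end{lemma}
\begin{proof}
Write $f(H)=F^H(\kappa,x)$, and let $p\le1/2$ be the probability on the left. For $q\notin\dom\pi$, let $p_q$ be the probability that $F$ queries $q$. Two independent extensions of $\pi$ give different values of $f$ with probability $2p(1-p)\ge p$. So Theorem~\ref{thm:osss} gives
\begin{equation}\label{eq:osss}
p\le\sum_{q\notin\dom\pi}p_q\Pr_\pi[f(H)\ne f(H^{(q)})].
\end{equation}

Fix $q$, and perform trials on $H$ and $H^{(q)}$ with the same coins. Whether a run queries $q$, and who does so first, is decided before that run reads $H(q)$. Thus the coins and the values of $H$ away from $q$ determine which of the following cases holds, and at least one of them does.
\begin{itemize}
\item \emph{$q\in V_a$, or $q\in I_a$.} Given the coins and the values away from $q$, the bits $f(H)$ and $f(H^{(q)})$ are independent and identically distributed. They differ with probability at most $1/2$.
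\item \emph{Some run does not query $q$.} This run has the same output in both trials. If $f(H)\neq f(H^{(q)})$, then one of the two trials fails.
\end{itemize}
Since $H^{(q)}$ is also a uniform extension of $\pi$, we get
\[
\Pr_\pi[f(H)\ne f(H^{(q)})]\le\tfrac12\gamma+\tfrac12\Pr_\pi[q\in I_a]+2\Pr_\pi[\fail].
\]
Substitute this into \eqref{eq:osss}. Use $\sum_qp_q\le Q$ for the first and third terms, and $p_q\le1$ for the second.
\end{proof}

\section{The Attack}\label{sec:attack}

We now turn Lemma~\ref{lem:predict} into an adversary that does not know $\kappa$.

\begin{theorem}[The attack]\label{thm:main}
Let $0<\eps\le1/2$ and $M=\lceil R/\eps\rceil$. There is an adversary of cost at most $C$ that corrupts one of $T_1,\dots,T_m$ and wins with probability at least
\begin{equation}\label{eq:win}
1-\frac{(k-1)\,c(S_0)}{2m}-9\eps-4rQ\delta-\frac{C}{|X|},
\end{equation}
where $C$ can be taken as follows.
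\begin{itemize}
\item[(i)] For every scheme, $C=2\sigma M^7(3wM^{10})^{M^3}$.
\item[(ii)] If the scheme is $\theta$-separated with $\theta<1/(2\sigma M^{10})$, then $C=2\sigma M^7$.
\item[(iii)] If the scheme is local, then $C=2\sigma M^7$.
\end{itemize}
\end{theorem}

For the rest of the section, fix $a$ as in Lemma~\ref{lem:count}. The adversary corrupts $T_a$. We will use that $1/M\le R/M\le\eps$ and $4Q\le M$.

\subsection{Hints}

A hint describes what the adversary has to learn: the view of the setup, and the answers at points that are used often.

\begin{definition}[Hint]\label{def:hint}
A \emph{hint} is a random variable $h$ obtained by running a deterministic oracle algorithm on $\kappa$. It consists of $\kappa$ and the answers that this algorithm receives. Let $\beta_h$ be the partial assignment formed by the queries of $\Setup$ and of this algorithm. Given $h$, the oracle is a uniform extension of $\beta_h$.

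For $q\notin\dom\beta_h$, let $\freq_h(q)$ be the probability, given $h$, that a trial on a uniform input queries $q$. For an integer $\ell\geq1$, the hint is \emph{$\ell$-good} if it takes at most $2^\ell$ values and
\begin{equation}\label{eq:good}
\E_h\Bigg[\sum_{\substack{q\notin\dom\beta_h\\ \freq_h(q)\ge1/(2\ell M^9)}}\freq_h(q)\Bigg]\le\frac1{M^2}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:hint}
Every scheme has an $\ell$-good hint with $\ell\le\sigma(3wM^{10})^{M^3}$. Under the hypothesis of Theorem~\ref{thm:main}(ii), $\kappa$ itself is a $\sigma$-good hint.
\end{lemma}
\begin{proof}
For the second statement, $\freq_\kappa(q)\le(r+1)\theta<1/(2\sigma M^9)$, so the sum in \eqref{eq:good} is empty.

For the first, let $\ell_i=\sigma(3wM^{10})^i$ and $h_0=\kappa$. Given $h_i$, let
\[
D_i=\{q\notin\dom\beta_{h_i}:\ \freq_{h_i}(q)\ge1/(2\ell_iM^9)\},
\]
and obtain $h_{i+1}$ by also querying all of $D_i$. The frequencies sum to at most $R\le M$, so $|D_i|\le2\ell_iM^{10}$. By induction, $h_i$ takes at most $2^{\ell_i}$ values.

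The set $D_i$ is determined by $h_i$. Hence the left side of \eqref{eq:good}, for $h_i$ and $\ell_i$, is the expected number of points of $D_i$ that a trial on a uniform input queries. The sets $D_i$ are disjoint, so these expectations sum to at most $M$. One of the first $M^3$ of them is at most $M^{-2}$.
\end{proof}

Parts (i) and (ii) of Theorem~\ref{thm:main} follow from Lemmas~\ref{lem:count} and~\ref{lem:hint} together with the next lemma.

\begin{lemma}\label{lem:learn}
If there is an $\ell$-good hint, then some adversary of cost at most $2\ell M^7$ corrupts $T_a$ and wins with probability at least
\[
1-\tfrac12\E|I_a|-9\eps-4rQ\delta-\ell M^3/|X|.
\]
\end{lemma}

\subsection{The Adversary}\label{sec:adversary}

Let $\cH$ be the set of possible values of the hint. We call its elements \emph{hypotheses}, and write $h^*$ for the true one. The adversary can list $\cH$, and can compute any probability of the form $\Pr_\pi[\cdot]$, without queries. It gives each hypothesis weight $1$. The \emph{share} of a set of hypotheses is its fraction of the current total weight.

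A \emph{round} begins with a fresh uniform input $x$, an empty partial assignment $\alpha$, and a counter $n_h=0$ for each $h\in\cH$. At any moment, let $\pi_h$ be $\beta_h$ extended by the values of $\alpha$ outside $\dom\beta_h$. Probabilities $\Pr_{\pi_h}$ refer to a trial on $x$ with the setup view contained in $h$. Each hypothesis is in one of three states, which is recomputed after every query.
\begin{itemize}
\item If $n_h=M^2$, then $h$ is \emph{exhausted}.
\item Otherwise, if some $q\notin\dom\pi_h$ has $\Pr_{\pi_h}[q\in V_a]>1/M$, then $h$ \emph{requests} the first such point.
\item Otherwise $h$ is \emph{ready}. Its \emph{guess} is a most likely value of $F$ under $\pi_h$.
\end{itemize}
The round has three steps.
\begin{enumerate}
\item \textbf{Query.} While some point is requested by hypotheses of share at least $M^{-2}$, query the first such point, add the answer to $\alpha$, and increase the counter of each hypothesis that requested it.
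\item \textbf{Observe.} Have the $r$ runs of a trial performed on $x$. Let $y$ be the output of the run of $\Pi_{S_0}$. Let $W$ be the set of points queried in these runs by the client or by servers in $T_a$. Note that $V_a\subseteq W$ and $|W|\le R$.
\item \textbf{Update.} Multiply the weight of each $h$ by $1+g(h)/M^2$, where
\[
g(h)=\begin{cases}
1&\text{if $h$ is ready and its guess is $y$,}\\
M&\text{if $h$ requests a point of $W$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}

Let $N=\ell M^3$. The adversary picks $u\in[N]$ uniformly and plays $u-1$ full rounds. In round $u$ it performs only Step 1, and then samples a hypothesis in proportion to its weight. It outputs the input of this round, together with the guess of that hypothesis if it is ready, and an arbitrary bit if not.

Each query in Step 1 increases the share-weighted average of the counters by at least $M^{-2}$, and no counter exceeds $M^2$. So Step 1 makes at most $M^4$ queries. The cost is therefore at most $N(M^4+r)\le2\ell M^7$.

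\subsection{Analysis: Proof of Lemma~\ref{lem:learn}}

Imagine that all $N$ rounds are played in full. Let $g_u$ be the reward function of round $u$. Let $s_u$ be the share, at the end of Step 1 of that round, of the ready hypotheses whose guess turns out to equal $y$. In each round, $y$ differs from $F$ with probability at most $\delta$, and the input repeats an earlier one with probability at most $N/|X|$. Hence
\begin{equation}\label{eq:success}
\Pr[\text{the adversary wins}]\ge\frac1N\sum_u\E s_u-\delta-\frac N{|X|}.
\end{equation}
We first compare the adversary with the true hypothesis.

\begin{claim}\label{clm:weights}
With probability $1$, we have $\frac1N\sum_us_u\ge(1-\eps)\frac1N\sum_ug_u(h^*)-2\eps$.
\end{claim}
\begin{proof}
After Step 1, each point is requested by a share of less than $M^{-2}$. So the share-weighted average of $g_u$ is at most $s_u+M\cdot R\cdot M^{-2}\le s_u+\eps$. The total weight starts at no more than $2^\ell$, so its natural logarithm ends at no more than $\ell+M^{-2}\sum_u(s_u+\eps)$.

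We have $0\le g_u/M^2\le\eps$, and $\ln(1+z)\ge(1-\eps)z$ for $0\le z\le\eps$. So the logarithm of the final weight of $h^*$ is at least $(1-\eps)M^{-2}\sum_ug_u(h^*)$. Compare the two bounds and divide by $N/M^2=\ell M$.
\end{proof}

It remains to bound $\E g_u(h^*)$ for a fixed round $u$. Let $\cP$ consist of $h^*$ and the complete record of the earlier rounds, including the coins, queries and answers of the honest servers. Let $Z$ be the set of points outside $\dom\beta_{h^*}$ that anybody queried in those rounds. Then
\[
|Z|\le N(M^4+R)\le2\ell M^7,
\]
and, given $\cP$, the oracle is uniform outside $Z\cup\dom\beta_{h^*}$.

From now on, ``the trial'' means the runs of round $u$ together with the computation of $F$ on the same input. Let $\old$ be the event that the trial queries a point of $Z$.

\begin{claim}\label{clm:old}
$\Pr[\old]\le2/M^2$.
\end{claim}
\begin{proof}
Condition on $\cP$, and resample $H$ on $Z$. The result is a uniform extension of $\beta_{h^*}$. With the same input and coins, the trial is unchanged up to its first query in $Z$. Hence $\Pr[\old\mid\cP]\le\sum_{q\in Z}\freq_{h^*}(q)$.

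The points of frequency below $1/(2\ell M^9)$ contribute at most $|Z|/(2\ell M^9)\le M^{-2}$. By \eqref{eq:good}, the others contribute at most $M^{-2}$ in expectation.
\end{proof}

At any moment of Step 1, call $\cG=(\cP,x,\alpha)$ the \emph{history}, where $\alpha$ is listed in the order of querying. It determines the state of every hypothesis and the adversary's next action. The next claim says that the probabilities computed by $h^*$ are nearly correct.

\begin{claim}\label{clm:compare}
For every history $\cG$ and every event $\mathcal E$ determined by the trial,
\[
\big|\Pr[\mathcal E\mid\cG]-\Pr\nolimits_{\pi_{h^*}}[\mathcal E]\big|\le\Pr[\old\mid\cG].
\]
\end{claim}
\begin{proof}
Given $\cG$, the oracle agrees with $\pi_{h^*}$ and is uniform outside $Z\cup\dom\pi_{h^*}$, and the coins of the trial are fresh. Resampling $H$ on $Z\setminus\dom\pi_{h^*}$ gives a uniform extension of $\pi_{h^*}$. This changes the trial only if $\old$ occurs.
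\end{proof}

\begin{claim}\label{clm:exhaust}
The probability that $h^*$ is exhausted at the end of Step 1 is at most $3\eps$.
\end{claim}
\begin{proof}
For $j\le M^2$, let $A_j$ be the event that the counter of $h^*$ reaches $j$, and on this event let $q_j$ be the query that raises it to $j$. The history just before this query determines that it is about to be made, and at that moment $h^*$ requests $q_j$. By Claim~\ref{clm:compare},
\[
\Pr[A_j\text{ and }q_j\in V_a]\ge\frac{\Pr[A_j]}M-\Pr[\old]\ge\frac{\Pr[A_{M^2}]}M-\frac2{M^2}.
\]
The points $q_j$ are distinct and $|V_a|\le R$. Summing over $j$ gives $R\ge M\Pr[A_{M^2}]-2$. So $\Pr[A_{M^2}]\le(R+2)/M\le3\eps$.
\end{proof}

\begin{claim}\label{clm:reward}
$\E g_u(h^*)\ge1-\frac12\E|I_a|-6\eps-3rQ\delta$.
\end{claim}
\begin{proof}
Let $\cG$ be the history at the end of Step 1, and put
\[
\zeta=\Pr[\old\mid\cG],\qquad\varphi=\Pr[\fail\mid\cG],\qquad\iota=\E\big[|I_a|\ \big|\ \cG\big].
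\]

Suppose that $h^*$ requests a point $q$. By Claim~\ref{clm:compare}, $q\in V_a\subseteq W$ with conditional probability at least $1/M-\zeta$. So $\E[g_u(h^*)\mid\cG]\ge1-M\zeta$.

Suppose instead that $h^*$ is ready. Then Lemma~\ref{lem:predict} applies to $\pi_{h^*}$ with $\gamma=1/M$. By Claim~\ref{clm:compare} and $|I_a|\le Q$, we have $\E_{\pi_{h^*}}|I_a|\le\iota+Q\zeta$ and $\Pr_{\pi_{h^*}}[\fail]\le\varphi+\zeta$. Passing from $\pi_{h^*}$ to the true conditional distribution costs a further $\zeta$, and passing from $F$ to $y$ costs $\varphi$. So the guess differs from $y$ with conditional probability at most
\[
\frac Q{2M}+\frac{\iota+Q\zeta}2+2Q(\varphi+\zeta)+\zeta+\varphi\ \le\ \eps+\frac\iota2+3Q\varphi+M\zeta.
\]

In all three states, therefore,
\[
\E[g_u(h^*)\mid\cG]\ge1-\eps-\frac\iota2-3Q\varphi-M\zeta-\mathbf 1[h^*\text{ is exhausted}].
\]
The input and the coins of round $u$ are independent of $H$ and $\kappa$. So, without conditioning, the trial is an ordinary trial on a uniform input, which gives $\E\iota=\E|I_a|$ and $\E\varphi\le r\delta$. Take expectations, using $M\,\E\zeta\le2\eps$ from Claim~\ref{clm:old}, and Claim~\ref{clm:exhaust}.
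\end{proof}

The lower bound in Claim~\ref{clm:reward} is at most $1$, so multiplying it by $1-\eps$ reduces it by at most $\eps$. Claim~\ref{clm:weights} now gives
\[
\frac1N\sum_u\E s_u\ge1-\tfrac12\E|I_a|-9\eps-3rQ\delta.
\]
With \eqref{eq:success}, this proves Lemma~\ref{lem:learn}.\qed

\subsection{Local Schemes}

For a local scheme, the adversary can compute its coalition's queries by itself, so reuse of points causes no difficulty.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Use the adversary of Section~\ref{sec:adversary} with the hint $\kappa$ and $\ell=\sigma$, but replace Step 1 as follows. Using the keys of $T_a$, make all the queries that the servers of $T_a$ would make in the $r$ runs on $x$, and record the answers in $\alpha$. This takes at most $R$ queries. Then declare every hypothesis $h$ ready, with a most likely value of $F$ under $\pi_h$ as its guess. The cost bound, \eqref{eq:success} and Claim~\ref{clm:weights} still hold.

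Fix a round, and condition only on $\kappa$, $x$ and $\alpha$. The table $\alpha$ comes from a deterministic oracle algorithm run on $\kappa$ and $x$, so $H$ is a uniform extension of $\pi_\kappa$. Under every such extension the servers of $T_a$ make the same queries, and the client makes none. Hence $V_a\subseteq\dom\alpha$, and Lemma~\ref{lem:predict} applies with $\gamma=0$. Averaging, and losing $\delta$ to pass from $F$ to $y$, we get
\[
\E g_u(\kappa)\ge1-\tfrac12\E|I_a|-3rQ\delta.
\]
This is stronger than Claim~\ref{clm:reward}, and the proof concludes as before.
\end{proof}

\section{Lower Bounds on the Number of Calls}\label{sec:cors}

We now apply Theorem~\ref{thm:main} to efficient families. In each application $r$ is polynomially bounded, so the term $4rQ\delta$ in \eqref{eq:win} is negligible. So is $C/|X|$ whenever $C$ is polynomially bounded. By Remark~\ref{rem:F}, we may take $Q$ to be the largest number of queries in a run of a protocol.

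\begin{corollary}[The exact complexity of a fixed access structure]\label{cor:fixed}
Fix $\Gamma$. Every efficient and secure DPRF for $\Gamma$ has $Q\ge m(\Gamma)$ for all large $\lambda$, and there is one with $Q=m(\Gamma)$.
\end{corollary}
\begin{proof}
The construction is Theorem~\ref{thm:upper}. For the lower bound, let $m=m(\Gamma)$, and suppose that $Q\le m-1$ for infinitely many $\lambda$. Apply Theorem~\ref{thm:main}(i) to the maximal unqualified sets, with $k=2$ (Observation~\ref{obs:cover}) and $\eps=1/(36m)$. For these $\lambda$, the number $M$ is bounded by a constant, so $C$ is polynomial in $\sigma$ and $w$. The adversary wins with probability at least
\[
1-\frac{m-1}{2m}-\frac1{4m}-\mathrm{negl}(\lambda)=\frac12+\frac1{4m}-\mathrm{negl}(\lambda),
\]
which contradicts security.
\end{proof}

\begin{corollary}[Growing access structures]\label{cor:growing}
Let $\Gamma$ depend on $\lambda$, and consider an efficient and secure DPRF that is separated or local. Then $c(S_0)\ge m(\Gamma)-o(1)$, uniformly over the qualified sets $S_0$. In particular, no such DPRF exists if $m(\Gamma)$ is not polynomially bounded.
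\end{corollary}
\begin{proof}
Suppose first that $m(\Gamma)>2Q$ for infinitely many $\lambda$. Use $2Q$ of the maximal unqualified sets, with $k=2$ and $\eps=1/72$. Then $M$ is polynomially bounded, so part (ii) or (iii) of Theorem~\ref{thm:main} applies for large $\lambda$. It gives an adversary of polynomial cost that wins with probability $5/8-\mathrm{negl}(\lambda)$, a contradiction. Hence $m=m(\Gamma)$ is polynomially bounded.

Now suppose that, for a constant $0<\xi\le1$ and infinitely many $\lambda$, some $S_0$ has $c(S_0)\le m-\xi$. Use all $m$ sets, with $\eps=\xi/(36m)$. The cost is again polynomial, and the adversary wins with probability $1/2+\xi/(4m)-\mathrm{negl}(\lambda)$. This is also a contradiction.
\end{proof}

A linear gap between the two thresholds does not bring the cost down to a polynomial.

\begin{corollary}[Thresholds with a gap]\label{cor:gap}
Fix constants $0<\mu<\nu<1$, and let $n=\omega(\log\lambda)$. Let the sets of size at least $\nu n$ be qualified, and let only the sets of size at most $\mu n$ be corruptible. Then no efficient DPRF that is separated or local is secure.
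\end{corollary}
\begin{proof}
Choose a constant $k\ge2$ with $(1-\mu/2)^k\le(1-\nu)/2$, and let $m=2kQ$. Put each server in each of $T_1,\dots,T_m$ independently with probability $\mu/2$. By Hoeffding's inequality, a given set has size above $\mu n$ with probability $e^{-\Omega(n)}$, and a given union of $k$ sets has size below $\nu n$ with probability $e^{-\Omega(n)}$. There are polynomially many such events, so a $k$-covering family exists for large $\lambda$.

We have $(k-1)c(S_0)/(2m)\le1/4$. With $\eps=1/72$, part (ii) or (iii) of Theorem~\ref{thm:main} gives an adversary of polynomial cost that wins with probability $5/8-\mathrm{negl}(\lambda)$.
\end{proof}

Finally, we record what the attack gives for growing access structures when the scheme is unrestricted.

\begin{corollary}[Unrestricted schemes]\label{cor:general}
Fix $0<b<1$, and let $\Gamma$ depend on $\lambda$. Consider an efficient DPRF with $|X|\ge2^\lambda$ in which every adversary of cost $2^{\lambda^b}$ wins with probability at most $0.6$. Then $Q\ge\min\{m(\Gamma)/2,\ \lambda^{b/10}\}$ for all large $\lambda$.
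\end{corollary}
\begin{proof}
Otherwise, apply Theorem~\ref{thm:main}(i) to $2Q$ maximal unqualified sets, with $k=2$ and $\eps=1/72$. Then $M=O(Q^3)$, so $C=2^{O(Q^9\log\lambda)}\le2^{\lambda^b}$ for large $\lambda$. The adversary wins with probability $5/8-o(1)>0.6$.
\end{proof}

\begin{thebibliography}{BHH+25}\small

\bibitem[AA14]{AA14} S.~Aaronson and A.~Ambainis. The need for structure in quantum speedups. \emph{Theory of Computing}, 2014.

\bibitem[AMMR18]{AMMR18} S.~Agrawal, P.~Mohassel, P.~Mukherjee, and P.~Rindal. DiSE: Distributed symmetric-key encryption. In \emph{CCS}, 2018.

\bibitem[BBG+21]{BBGHIN21} F.~Benhamouda, E.~Boyle, N.~Gilboa, S.~Halevi, Y.~Ishai, and A.~Nof. Generalized pseudorandom secret sharing and efficient straggler-resilient secure computation. In \emph{TCC}, 2021.

\bibitem[BGW88]{BGW88} M.~Ben-Or, S.~Goldwasser, and A.~Wigderson. Completeness theorems for non-cryptographic fault-tolerant distributed computation. In \emph{STOC}, 1988.

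\bibitem[BHH+25]{BHHJKR25} C.~Barnum, M.~Hajiabadi, D.~Heath, J.~Januzelli, N.~Kumar, and M.~Rosulek. Minicrypt PRFs do not admit black-box oblivious evaluations. Cryptology ePrint Archive, Paper 2025/1947.

\bibitem[BLMR13]{BLMR13} D.~Boneh, K.~Lewi, H.~Montgomery, and A.~Raghunathan. Key homomorphic PRFs and their applications. In \emph{CRYPTO}, 2013.

\bibitem[BM09]{BM09} B.~Barak and M.~Mahmoody-Ghidary. Merkle puzzles are optimal. In \emph{CRYPTO}, 2009.

\bibitem[CDI05]{CDI05} R.~Cramer, I.~Damg\aa rd, and Y.~Ishai. Share conversion, pseudorandom secret-sharing and applications to secure computation. In \emph{TCC}, 2005.

\bibitem[CKP15]{CKP15} R.~Canetti, Y.~T. Kalai, and O.~Paneth. On obfuscation with random oracles. In \emph{TCC}, 2015.

\bibitem[DKR24]{DKR24} J.~Doerner, Y.~Kondi, and L.~N. Rosenbloom. Sometimes you can't distribute random-oracle-based proofs. In \emph{CRYPTO}, 2024.

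\bibitem[GGM86]{GGM86} O.~Goldreich, S.~Goldwasser, and S.~Micali. How to construct random functions. \emph{Journal of the ACM}, 1986.

\bibitem[GI99]{GI99} N.~Gilboa and Y.~Ishai. Compressing cryptographic resources. In \emph{CRYPTO}, 1999.

\bibitem[GRR+16]{GRRSS16} L.~Grassi, C.~Rechberger, D.~Rotaru, P.~Scholl, and N.~P. Smart. MPC-friendly symmetric key primitives. In \emph{CCS}, 2016.

\bibitem[IKP+16]{IKPSY16} Y.~Ishai, E.~Kushilevitz, M.~Prabhakaran, A.~Sahai, and C.-H. Yu. Secure protocol transformations. In \emph{CRYPTO}, 2016.

\bibitem[IKR26]{IKR26} Y.~Ishai, H.~Krawczyk, and T.~Rabin. Compressing correlations via secret replication: PCFs from symmetric cryptography. In \emph{ITC}, 2026.

\bibitem[IR89]{IR89} R.~Impagliazzo and S.~Rudich. Limits on the provable consequences of one-way permutations. In \emph{STOC}, 1989.

\bibitem[ISN89]{ISN89} M.~Ito, A.~Saito, and T.~Nishizeki. Secret sharing scheme realizing general access structure. \emph{Electronics and Communications in Japan}, 1989.

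\bibitem[KKV26]{KKV26} Y.~Kondi, N.~Kumar, and H.~Vanegas. Black-box threshold signing of hash-based signatures is impossible. Presentation at the NIST Workshop on Multi-Party Threshold Schemes, 2026.

\bibitem[LW94]{LW94} N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Information and Computation}, 1994.

\bibitem[MS95]{MS95} S.~Micali and R.~Sidney. A simple method for generating and sharing pseudo-random functions, with applications to Clipper-like key escrow systems. In \emph{CRYPTO}, 1995.

\bibitem[NPR99]{NPR99} M.~Naor, B.~Pinkas, and O.~Reingold. Distributed pseudo-random functions and KDCs. In \emph{EUROCRYPT}, 1999.

\bibitem[OSSS05]{OSSS05} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio. Every decision tree has an influential variable. In \emph{FOCS}, 2005.

\bibitem[RTV04]{RTV04} O.~Reingold, L.~Trevisan, and S.~Vadhan. Notions of reducibility between cryptographic primitives. In \emph{TCC}, 2004.

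\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. In \emph{CRYPTO}, 2007.

\end{thebibliography}

\appendix
\section{The Replicated Scheme}\label{app:upper}

We restate the known construction in our model, to show that the lower bounds are attained.

\begin{theorem}[\cite{MS95,NPR99}]\label{thm:upper}
Every access structure $\Gamma$ has a DPRF with $Q=m(\Gamma)$ and $\delta=0$ that is local and $(1/|X|)$-separated. An adversary of cost $C$ wins with probability at most $1/2+C/2^\lambda$.
\end{theorem}
\begin{proof}
Let $T_1,\dots,T_m$ be the maximal unqualified sets. Take $X=\{0,1\}^\lambda$, $w=1$ and $\cD=[m]\times\{0,1\}^\lambda\times X$. The setup samples independent keys $K_1,\dots,K_m\in\{0,1\}^\lambda$ and gives $K_a$ to every server outside $T_a$. Let
\[
F^H(\kappa,x)=\bigoplus_{a=1}^m H(a,K_a,x).
\]
A qualified set $S$ is contained in no $T_a$. For each $a$, the first server in $S\setminus T_a$ queries $H(a,K_a,x)$ and sends the answer to the client, who adds the $m$ bits.

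A corruptible set lies in some $T_a$, and so does not hold $K_a$. Replace $H(a,K_a,\cdot)$ by an independent random function, both in the protocols and in $F$. The adversary's view is then independent of $K_a$, and it wins with probability at most $1/2$. The replacement makes a difference only if the adversary queries a point of the form $(a,K_a,\cdot)$, which has probability at most $C/2^\lambda$.
\end{proof}

\end{document}
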